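\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\def\ZZ{\mathbb Z}
\def\QQ{\mathbb Q}
\def\FF{\mathbb F}
\def\kk{\mathbf k}
\def\bG{\mathbf G}
\def\bT{\mathbf T}
\def\bB{\mathbf B}
\def\bU{\mathbf U}
\def\tch{\tilde{\mathcal H}}
\def\tW{\tilde W}
\def\fa{\mathfrak a}
\def\La{\Lambda}
\def\i{^{-1}}
\def\ge{\geqslant}
\def\le{\leqslant}
\newcommand{\Fr}{\mathrm{Fr}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\begin{document}

\title[Automorphic forms and affine Weyl modules]{Pro-$p$ Hecke algebras, automorphic forms and affine Weyl modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a split, simply connected, almost simple group over $\FF_q((t))$. We determine, as a representation of $G$, the space of mod-$p$ automorphic forms on the projective line that are Steinberg at $\infty$, arbitrarily ramified at $0$ and unramified elsewhere. It is the dual Weyl module of highest weight $(q-1)\rho$ for the affine Kac-Moody group, and it restricts to the regular representation of the pro-$p$ Iwahori subgroup. It factors as a tensor product over the embeddings of $\FF_q$, and every inner form of $G$ acts on it. We also embed the pro-$p$ Hecke algebra of $G$ into the integral group ring of the polynomial loop group.
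\end{abstract}

\maketitle

\section*{Introduction}

\subsection{} Let $G$ be a reductive group over a local field of residue characteristic $p$, and let $I(1)$ be a pro-$p$ Iwahori subgroup. The $I(1)$-invariants of a smooth mod-$p$ representation of $G$ form a module over the pro-$p$ Hecke algebra $\tch$. The simple $\tch$-modules were classified by Vign\'eras \cite{V2} and Abe \cite{A}, and He and Nie \cite{HN} described the Grothendieck group of $\tch$ by means of its cocenter. Much less is known about the representations themselves.

The two sides are linked most closely by the admissible representations that are injective over $I(1)$. Such a representation is, as a module over $I(1)$, the injective envelope of its Hecke module. Spaces of mod-$p$ automorphic forms of infinite level are the basic examples, and a central problem of the mod-$p$ Langlands program is to describe them in local terms.

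\subsection{} There are two standard constructions of such representations. In rank one, Pa\v{s}k\=unas \cite{P} glues injective envelopes along the tree. In any rank one may take the functions on $\Gamma\backslash G$ for a cocompact lattice $\Gamma$, as Herzig, Kozio{\l} and Vign\'eras do in \cite{HKV}. The first construction involves infinitely many choices. The second gives no local description of the result, and most groups over local function fields have no cocompact lattice.

In this paper we give a local description of one space of automorphic forms of infinite level, for split groups of every type and rank and for every $p$.

\subsection{} Let $\bG$ be split, simply connected and almost simple. Let $q=p^f$, $G=\bG(\FF_q((t)))$ and $\kk=\bar\FF_p$. For a commutative ring $R$, let $\Pi_R$ be the space of $R$-valued harmonic cochains on the Bruhat-Tits building of $\bG(\FF_q((t\i)))$ that are invariant under a congruence subgroup of $\bG(\FF_q[t])$ of $t$-power level. These are the automorphic forms for $\bG$ over $\FF_q(t)$ that are Steinberg at $\infty$ and unramified outside $\{0,\infty\}$. The group $G$ acts smoothly on $\Pi_R$.

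On the local side, let $\nabla(\mu)$ be the dual Weyl module over $\kk$, of highest weight $\mu$, for the affine Kac-Moody group of $\bG$. Let $\rho$ be the sum of the affine fundamental weights. We write $(i)$ for the $i$-th Frobenius twist. Our main result is the following (see Theorem \ref{main}).

\begin{thm}\label{A}
There are isomorphisms of representations of $G$
$$\Pi_\kk\cong\nabla((q-1)\rho)\cong\bigotimes_{i=0}^{f-1}\nabla((p-1)\rho)^{(i)}.$$
\end{thm}

Thus the whole loop group $\bG(\kk((t)))$ acts projectively on these automorphic forms, and they have a weight grading given by the Weyl-Kac formula. Moreover, the forms over $\FF_{q^m}(t)$, restricted to $G$, are the $m$-th tensor power of the forms over $\FF_q(t)$. See Corollary \ref{bc}.

The proof consists in identifying each side with the regular representation of $I(1)$ (see Theorems \ref{regular} and \ref{forms}).

\begin{thm}\label{B}
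(1) For any commutative ring $R$, the restriction of $\Pi_R$ to $I(1)$ is the regular representation $C^\infty(I(1),R)$.

(2) Let $\bG'$ be a form of $\bG$ over $\FF_q((t))$ that splits over an unramified extension. Then $\bG'(\FF_q((t)))$ acts on $\nabla((q-1)\rho)$, and its pro-$p$ Iwahori subgroup acts by the regular representation.
\end{thm}

\subsection{} Part (1) also holds for cochains with values in any module over $\La=\bG(\FF_q[t,t\i])$. So every $\La$-module is naturally a Hecke module. This gives the following result (see Theorem \ref{embed}).

\begin{thm}\label{C}
The pro-$p$ Hecke algebra of $G$ over $\ZZ$ is isomorphic to a unital subring of the group ring $\ZZ[\La]$, through an explicit map.
\end{thm}

\subsection{} For $SL_2$, Theorem \ref{B}(1) is essentially due to Teitelbaum \cite{Te}, who showed that invariant harmonic cocycles are determined by their values on stable edges; his work builds on Serre \cite{Se}. A related projectivity theorem for $GL_r$ is proved in \cite{BV}. Our induction over descent sets follows the computation of the compactly supported cohomology of buildings in \cite{DDJMO}, with codistance in place of distance.

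For finite groups of Lie type, the analogue of Theorem \ref{A} is the theorem of Steinberg \cite{St} that the Steinberg representation is algebraic, and Lemmas \ref{kernel} and \ref{tensor} are affine versions of facts underlying the work of Andersen \cite{An} and Haboush \cite{Ha}. The classical arguments use the irreducibility of the Weyl module of weight $(p-1)\rho$. In the affine case Mathieu \cite{Ma} showed that irreducibility fails; see also \cite{AW}. We use instead that the matrix coefficients of this module have degree less than $q$ along every simple root subgroup. To our knowledge, Theorems \ref{A}, \ref{B}(2) and \ref{C} are new already for $SL_2$.

The results have definite limits. Theorem \ref{A} concerns the projective line and one choice of local conditions. We prove no analogue of it for number fields, and we do not determine the irreducible subquotients of $\Pi_\kk$.

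\subsection{} Section 1 fixes notation and collects the known results that we use. Section 2 treats harmonic cochains, and section 3 deduces the embedding of the Hecke algebra. In section 4, we prove an interpolation theorem for matrix coefficients of Weyl modules. Section 5 compares the two sides.

\section{Preliminary}

\subsection{} Let $\bG$ be a pinned, split, simply connected, almost simple group over $\ZZ$, with maximal torus $\bT$ and opposite Borel subgroups $\bB,\bB^-$. For a ring $R$, let $\bU(R)$ be the group of $g\in\bG(R[[t]])$ such that $g(0)$ lies in the unipotent radical of $\bB$. We set
$$F=\FF_q((t)),\quad G=\bG(F),\quad I(1)=\bU(\FF_q),\quad Z=\bT(\FF_q).$$

The real affine roots are the $\alpha+n\delta$, with root subgroups $c\mapsto x_\alpha(ct^n)$, and the imaginary ones are the $n\delta$ with $n\ne0$. We write $m_a$ for the multiplicity of an affine root $a$. Let $(W,S)$ be the affine Weyl group. Each $s\in S$ has a simple affine root $\alpha_s$ and a homomorphism $\varphi_s$ from $SL_2$ to the loop group. We put
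$$x_s(c)=\varphi_s\begin{pmatrix}1&c\\0&1\end{pmatrix},\quad h_s(c)=\varphi_s\begin{pmatrix}c&0\\0&c\i\end{pmatrix},\quad n_s=\varphi_s\begin{pmatrix}0&1\\-1&0\end{pmatrix}.$$
The elements $h_s(c)$, for $s\in S$ and $c\in\FF_q^\times$, generate $Z$.

\subsection{}\label{twin} Let $\La=\bG(\FF_q[t,t\i])$. It is dense in $G$, since $G$ is generated by root subgroups. Let $\tW(1)$ be the group of $\FF_q[t,t\i]$-points of the normalizer of $\bT$, so that $\tW(1)/Z=W$. Set
$$U^+=\La\cap I(1),\qquad B^-=\{g\in\bG(\FF_q[t\i]);\ g(\infty)\in\bB^-\}.$$
Then $(ZU^+,B^-,\tW(1))$ is a twin BN-pair in $\La$; see \cite{T2} and \cite[Chapters 6 and 8]{AB}. We use the following properties.
\begin{itemize}
\item[(a)] $(B^-,\tW(1))$ is a BN-pair with Weyl group $W$. The group $B^-$ is generated by $Z$ and the negative real root subgroups.
\item[(b)] $\La=\bigsqcup_{w\in W}B^-wU^+$ and $B^-\cap U^+=\{1\}$.
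\item[(c)] If $s\in S$ and $sw<w$, then $B^-sB^-wU^+=B^-swU^+$.
\end{itemize}

The set $\Delta=B^-\backslash\La$ is the set of chambers of the Bruhat-Tits building of $\bG(\FF_q((t\i)))$, and $\La$ acts on it on the right. Let $y_0=B^-$. The $s$-panel containing $y_0\gamma$ consists of the $q+1$ chambers
\[\tag{1.1} y_0n_s\gamma\quad\text{and}\quad y_0x_s(c)\gamma\quad(c\in\FF_q).\]

\subsection{} For a commutative ring $R$, let $\tch_R$ be the convolution algebra of compactly supported $I(1)$-biinvariant functions $G\to R$. It has the basis $(T_w)_{w\in\tW(1)}$ of characteristic functions of double cosets, and it is generated by the $T_z$ for $z\in Z$ and the $T_{n_s}$ for $s\in S$; see \cite{V1}. For $R=\kk$ it is an affine pro-$p$ Hecke algebra in the sense of \cite{HN}. It acts on the $I(1)$-invariants of a smooth representation by $hv=\sum_{g\in G/I(1)}h(g)gv$. In particular,
$$T_zv=zv,\qquad T_{n_s}v=\sum_{c\in\FF_q}x_s(c)n_sv.$$

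\subsection{}\label{coord} By the Iwahori decomposition, $\bU(R)$ is the product, as a set, of the groups $x_\alpha(tR[[t]])$ for $\alpha<0$, the groups $\alpha^\vee(1+tR[[t]])$ for $\alpha$ simple, and the groups $x_\alpha(R[[t]])$ for $\alpha>0$. The free coefficients of these power series will be called the \emph{coordinates}. They vanish at the identity, and $\ZZ[\bU]$ is the polynomial ring on them.

Conjugation by $\bT$ and rescaling of $t$ grade this ring by the affine root lattice. There are $m_a$ coordinates of degree $a$ for each positive affine root $a$, and no others. We also use the coarser grading by height. Its homogeneous components have finite rank.

\subsection{}\label{weyl} Let $\hat{\mathfrak g}$ be the untwisted affine Kac-Moody algebra of $\bG$ over $\QQ$, with Chevalley generators $e_s,f_s$. Fix a weight $\rho$ with $\langle\rho,\alpha_s^\vee\rangle=1$ for all $s\in S$. Its level is the dual Coxeter number $h^\vee$.

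Let $\mu$ be a dominant integral weight and $L(\mu)$ the simple module with highest weight vector $v^+$. Let $v^*$ be the linear form with $v^*(v^+)=1$ that vanishes on the other weight spaces. By a \emph{monomial} we mean a product of divided powers $e_s^{(n)}$, where the empty product is allowed. Set
$$\nabla(\mu)_\ZZ=\{v\in L(\mu);\ v^*(ev)\in\ZZ\text{ for every monomial }e\}.$$
Under the contravariant form, this is the dual of the Chevalley lattice of \cite{G1}. It is a direct sum of lattices in the weight spaces, and it is stable under all $e_s^{(n)}$ and $f_s^{(n)}$. The \emph{dual Weyl module} is $\nabla(\mu)=\nabla(\mu)_\ZZ\otimes\kk$. The forms $v^*e$ span the dual of each weight lattice, so
\[\tag{1.2}\text{for $0\ne v\in\nabla(\mu)$, there is a monomial $e$ with $v^*(ev)\ne0$.}\]

Let $\Theta$ be the set of automorphisms $\theta$ of $\bG_{\ZZ[t,t\i]}$ obtained by composing a pinned automorphism with conjugation by a $\ZZ[t,t\i]$-point of the normalizer of the adjoint torus whose length is zero. Such a $\theta$ permutes the simple affine roots. It therefore induces an automorphism of $\bU$ that preserves the grading by height. Let $\Fr$ be the endomorphism that raises the coefficients of a Laurent series to the $p$-th power.

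We recall the standard properties of affine Kac-Moody groups; see \cite{G2} and \cite[Chapters 7 and 8]{Mar}.

\begin{thm}\label{KM}
(1) The group scheme $\bU$ acts on $\nabla(\mu)_\ZZ$, compatibly with the gradings, and $x_s(c)$ acts by $\sum_nc^ne_s^{(n)}$.

(2) There is a central extension
$$1\to\kk^\times\to\hat G\to\bG(\kk((t)))\to1$$
with compatible lifts of $\bU(\kk)$, of the real root subgroups and of the $\varphi_s$. The group $\hat G$ acts on $\nabla(\mu)$. Here $\bU(\kk)$ acts as in (1), the real root subgroups act by the divided power exponentials of their root vectors, and $z\in\kk^\times$ acts by $z^l$, where $l$ is the level of $\mu$.

(3) The maps $\Fr$ and $\theta\in\Theta$ lift to automorphisms of $\hat G$ that are compatible with the lifts in (2). On $\kk^\times$, the first acts by $z\mapsto z^p$ and the second acts trivially.
\end{thm}

We write $\nabla(\mu)^{(i)}$ for the space $\nabla(\mu)$ with the action of $\hat G$ composed with $\Fr^i$. Its weights are those of $\nabla(\mu)$ multiplied by $p^i$.

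For $n\ge1$, the Weyl-Kac formula and the denominator identity \cite[\S10.4]{K} give
\[\tag{1.3}\mathrm{ch}\,\nabla((n-1)\rho)=e^{(n-1)\rho}\prod_{a>0}\Bigl(\frac{1-e^{-na}}{1-e^{-a}}\Bigr)^{m_a}.\]

\section{Harmonic cochains}

\subsection{} Let $R$ be a commutative ring and $V$ an $R[\La]$-module. A function $\psi:\Delta\to V$ is \emph{harmonic} if its sum over every panel is zero. The group $\La$ acts on the harmonic functions by $(\gamma\psi)(y)=\gamma\cdot\psi(y\gamma)$.

Let $\Pi_V$ be the module of harmonic functions that are fixed by $\La\cap K$ for some open subgroup $K$ of $G$. It is stable under $\La$. Since $\La$ is dense in $G$, the action extends uniquely to a smooth action of $G$: if $\psi$ is fixed by $\La\cap K$, then $g\psi=\gamma\psi$ for any $\gamma\in\La\cap gK$. For $V=R$ with the trivial action, we obtain the representation $\Pi_R$ of the introduction.

Let $C^\infty(I(1),V)$ be the module of locally constant functions $I(1)\to V$, on which $I(1)$ acts by right translation only. Here is the main result of this section.

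\begin{thm}\label{regular}
The map $\psi\mapsto\tilde\psi$, where $\tilde\psi(u)=(u\psi)(y_0)$, is an isomorphism $\Pi_V\to C^\infty(I(1),V)$ of representations of $I(1)$.
\end{thm}

For $y=y_0\gamma$ with $\gamma\in B^-wU^+$, we set $d^*(y)=w$. By \S\ref{twin}(b), the group $U^+$ acts simply transitively on $\Delta^\circ=\{y;\ d^*(y)=1\}$.

\begin{lem}\label{extend}
Every function $\Delta^\circ\to V$ extends uniquely to a harmonic function on $\Delta$.
\end{lem}

\begin{proof}
Consider an $s$-panel. By \S\ref{twin}(b) it contains a chamber $y_0\dot wu$ with $\dot w\in\tW(1)$ and $u\in U^+$, and then it also contains $y_0n_s\dot wu$. So it contains a chamber $y$ with $s\,d^*(y)<d^*(y)$. By \S\ref{twin}(c), the other $q$ chambers of the panel have $d^*$ equal to $s\,d^*(y)$. We call $y$ the \emph{top} of the panel.

Every chamber outside $\Delta^\circ$ is the top of some panel. Hence a harmonic function is determined by its values on $\Delta^\circ$, by induction on the length of $d^*$.

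For existence, we define $\psi(y)$ by the same induction. Let $d^*(y)=w\ne1$. Assume that $\psi$ is defined on the chambers whose $d^*$ has length less than $\ell(w)$, and has sum zero on all panels made of such chambers. Let $J=\{s\in S;\ sw<w\}$. The panels with top $y$ are the $s$-panels through $y$ for $s\in J$. The group $W_J$ is finite, and $\ell(vw)=\ell(w)-\ell(v)$ for $v\in W_J$.

Write $y=y_0\gamma$. For $v\in W_J$, let $\Delta_v$ be the finite set of chambers $y_0\gamma'$ with $\gamma'\in B^-vB^-\gamma$. By \S\ref{twin}(c), $d^*=vw$ on $\Delta_v$. So for $v\ne1$ we may form
$$\Sigma_v=\sum_{y'\in\Delta_v}\psi(y').$$
Suppose that $v\ne1$, $s\in J$ and $sv>v$. Then $\Delta_v\sqcup\Delta_{sv}$ is a disjoint union of $s$-panels to which the inductive hypothesis applies. Hence $\Sigma_{sv}=-\Sigma_v$.

For every $s\in J$, the longest element $w_J$ of $W_J$ has a reduced expression ending in $s$. Therefore $\Sigma_s=(-1)^{\ell(w_J)-1}\Sigma_{w_J}$, which does not depend on $s$. We set $\psi(y)=-\Sigma_s$. Then $\psi$ has sum zero on every panel with top $y$.
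\end{proof}

\subsection{Proof of Theorem \ref{regular}} For a harmonic function $\psi$ and $u\in U^+$, put $\tilde\psi(u)=(u\psi)(y_0)=u\cdot\psi(y_0u)$. By Lemma \ref{extend}, this gives a bijection from the harmonic functions to the functions $U^+\to V$. It carries the action of $U^+$ to right translation.

Let $K$ be an open subgroup of $I(1)$. Then $\psi$ is fixed by $\La\cap K$ if and only if $\tilde\psi$ factors through $U^+/(U^+\cap K)$. This set is $I(1)/K$, because $U^+$ is dense in $I(1)$. The theorem follows by taking the union over $K$. \qed

\begin{cor}\label{inj}
Let $V$ be a finite dimensional $\kk[\La]$-module. Then $\Pi_V$ is admissible, and it is injective as a smooth representation of any parahoric subgroup of $G$.
\end{cor}

\begin{proof}
For an open subgroup $K$ of $I(1)$, we have $\dim\Pi_V^K=[I(1):K]\dim V$. The representation $C^\infty(I(1),V)$ of $I(1)$ is injective. Finally, every parahoric subgroup contains a conjugate of $I(1)$ with finite index prime to $p$.
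\end{proof}

\section{Pro-$p$ Hecke algebras and group rings}

By Theorem \ref{regular}, evaluation at $y_0$ identifies $\Pi_V^{I(1)}$ with $V$. We now compute the resulting action of $\tch_R$ on $V$.

\begin{thm}\label{embed}
There is an injective unital $R$-algebra homomorphism $\Phi:\tch_R\to R[\La]$ such that $\Phi(T_z)=z$ for $z\in Z$, and
$$\Phi(T_{n_s})=\sum_{c\in\FF_q^\times}x_s(c)\,n_s\,x_s(c\i)-\sum_{c\in\FF_q}n_s\,x_s(c)\qquad(s\in S).$$
For every $R[\La]$-module $V$, an element $h\in\tch_R$ acts on $\Pi_V^{I(1)}=V$ by $\Phi(h)$.
\end{thm}

\begin{proof}
The action of $\tch_R$ on $V$ is natural in $V$. For $V=R[\La]$ it therefore commutes with right multiplication, so $h$ acts as left multiplication by an element $\Phi(h)$. The map $\Phi$ is a unital homomorphism. By naturality, $h$ acts by $\Phi(h)$ on every $V$.

Let $\psi\in\Pi_V^{I(1)}$ and $v=\psi(y_0)$. Then $\psi(y_0u)=u\i v$ for $u\in U^+$. For $z\in Z$ we have $(z\psi)(y_0)=zv$. Next,
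$$(T_{n_s}\psi)(y_0)=\sum_{c\in\FF_q}x_s(c)n_s\cdot\psi(y_0x_s(c)n_s).$$
If $c\ne0$, then
$$x_s(c)n_sx_s(c\i)=\varphi_s\begin{pmatrix}-c&0\\-1&-c\i\end{pmatrix}\in B^-,$$
and so $\psi(y_0x_s(c)n_s)=\psi(y_0x_s(-c\i))=x_s(c\i)v$. For $c=0$, harmonicity on the panel (1.1) gives $\psi(y_0n_s)=-\sum_{c'}x_s(c')v$. This proves the formula.

It remains to prove injectivity. Let $\epsilon\in\Pi_R^{I(1)}$ be the element with $\epsilon(y_0)=1$. Take $V=R[\La/U^+]$, with base point $b$, and set $\psi(y)=\epsilon(y)b$. Then $\psi\in\Pi_V^{I(1)}$. Since $\La/U^+=G/I(1)$, we have
$$(h\psi)(y)=\sum_{\gamma\in\La/U^+}h(\gamma)\,\epsilon(y\gamma)\,\gamma b.$$
At $y=y_0\gamma\i$, the coefficient of $\gamma b$ is $h(\gamma)$. If $\Phi(h)=0$, then $h\psi=0$, and hence $h=0$.
\end{proof}

\begin{rmk}
The presentation of $\tch_R$ in \cite{V1} depends only on $\bG$ and $q$. So Theorem \ref{embed} also applies to the pro-$p$ Hecke algebra of $\bG$ over a $p$-adic field with residue field $\FF_q$. The map $\Phi$ induces a map from the cocenter of $\tch_R$ to the cocenter of $R[\La]$. It expresses the character of the Hecke module $V$ in terms of the character of $V$ as a representation of $\La$.
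\end{rmk}

\begin{cor}
For any parahoric subgroup $K\supseteq I(1)$, the restriction of $\Pi_\kk$ to $K$ is the injective envelope of the Steinberg representation of the reductive quotient of $K$.
\end{cor}

\begin{proof}
By Theorem \ref{embed}, the vector $\epsilon$ is fixed by $I=ZI(1)$ and satisfies $(1+T_{n_s})\epsilon=0$ for all $s$. So it generates a quotient of $\kk[K/I]$ in which the sums over panels vanish. The largest such quotient is the Steinberg representation, which is irreducible. Every nonzero $K$-subrepresentation of $\Pi_\kk$ contains $\Pi_\kk^{I(1)}=\kk\epsilon$. Now apply Corollary \ref{inj}.
\end{proof}

\section{Matrix coefficients of Weyl modules}

\subsection{}\label{M} From now on, $M$ denotes one of the two $\hat G$-modules
$$\nabla((q-1)\rho)\qquad\text{or}\qquad\bigotimes_{i=0}^{f-1}\nabla((p-1)\rho)^{(i)}.$$
In the second case, $v^*$ denotes the tensor product of the forms $v^*$ on the factors. By (1.3), the two modules have the same character. On both, $z\in\kk^\times$ acts by $z^{(q-1)h^\vee}$.

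For $v\in M$, define $\phi_v\in\kk[\bU]$ by $\phi_v(u)=v^*(uv)$. The map $\phi$ carries the action of $\bU$ to right translation. If $v$ has weight $(q-1)\rho-\nu$, then $\phi_v$ is homogeneous of degree $\nu$.

Let $\theta\in\Theta$ and $\sigma=\theta\circ\Fr^f$. The goal of this section is the following interpolation theorem.

\begin{thm}\label{interp}
Every locally constant function $\bU(\kk)^\sigma\to\kk$ is the restriction of $\phi_v$ for a unique $v\in M$.
\end{thm}

We first prove the analogous statement for the Frobenius kernel. Let $\fa_0$ be the ideal of $\kk[\bU]$ generated by the $q$-th powers of the coordinates. It defines the kernel $\bU_q$ of the $q$-Frobenius, which is a normal subgroup scheme of $\bU_\kk$. By \S\ref{coord}, the Hilbert series of $\kk[\bU]/\fa_0$ is
$$\prod_{a>0}\Bigl(\frac{1-e^{qa}}{1-e^{a}}\Bigr)^{m_a}.$$
Comparing with (1.3), we see that
\[\tag{4.1}\phi:M\to\kk[\bU]/\fa_0\]
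is a map between graded spaces with the same finite dimension in each degree.

\begin{lem}\label{degree}
Let $v\in M$ and $s\in S$. The polynomial $c\mapsto v^*(x_s(c)v)$ has degree at most $q-1$, and its coefficient of $c^{q-1}$ is $v^*(n_sv)$.
\end{lem}

\begin{proof}
Consider $L(n\rho)$. Since $n\rho-j\alpha_s$ is not a weight for $j>n$, we have $v^*e_s^{(j)}=0$ for $j>n$. The forms $v^*e_s^{(n)}$ and $v^*n_s$ vanish on all weight spaces except that of $n\rho-n\alpha_s$. This weight space is the lowest line of the $SL_2$-module generated by $v^+$, which is the $n$-th symmetric power of the standard module. On that line, $e_s^{(n)}$ and $n_s$ agree.

Taking $n=q-1$ proves the lemma for the first module. For a pure tensor in the second module, the polynomial is $\prod_iP_i(c^{p^i})$, where the $P_i$ are the polynomials for $n=p-1$. As $\sum_ip^i(p-1)=q-1$ and $n_s$ is fixed by $\Fr$, the lemma follows.
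\end{proof}

\begin{lem}\label{kernel}
The map (4.1) is bijective for $M=\nabla((q-1)\rho)$.
\end{lem}

\begin{proof}
It suffices to show that its kernel $N$ is zero. Let $v\in N$ and $s\in S$. Let $R$ be a $\kk$-algebra and $u\in\bU_q(R)$. By Lemma \ref{degree}, extended $R$-linearly,
$$P(c)=v^*(x_s(c)uv)\in R[c]$$
has degree less than $q$. Over the ring $R[c]/(c^q)$, the element $x_s(c)u$ lies in $\bU_q$, on which $\phi_v$ vanishes. Hence $c^q$ divides $P$, and so $P=0$.

Now let $c\in\kk$ and $u\in\bU_q(R)$. Since $\bU_q$ is normal, $ux_s(c)=x_s(c)u'$ with $u'\in\bU_q(R)$. By the previous paragraph, $v^*(ux_s(c)v)=0$. This means that $x_s(c)v\in N$.

As $\kk$ is infinite, $N$ is stable under every $e_s^{(n)}$, and thus under every monomial. On the other hand, $v^*(v)=\phi_v(1)=0$ for $v\in N$. By (1.2), $N=0$.
\end{proof}

\begin{lem}\label{tensor}
The map (4.1) is bijective for $M=\bigotimes_i\nabla((p-1)\rho)^{(i)}$.
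\end{lem}

\begin{proof}
It suffices to show that it is surjective. Let $A=\FF_p[\bU]$, and let $E\subseteq A$ be the space of functions $\phi_v$ for $v\in\nabla((p-1)\rho)_\ZZ\otimes\FF_p$. For a subspace $D$ of $A$, write $D^{[n]}$ for the set of $p^n$-th powers of its elements. This is again a subspace.

By Lemma \ref{kernel} with $q=p$, the graded space $E$ is a complement to the ideal generated by the $p$-th powers of the coordinates. The graded Nakayama lemma gives $A=E\cdot A^{[1]}$. Raising this identity to $p$-th powers repeatedly, we get
$$A=E\cdot E^{[1]}\cdots E^{[f-1]}\cdot A^{[f]}.$$
Modulo $\fa_0$, the ring $A^{[f]}$ consists of the constants. Finally, if $v_0,\dots,v_{f-1}$ are defined over $\FF_p$, then the function attached to $v_0\otimes\cdots\otimes v_{f-1}$ is $\prod_i\phi_{v_i}^{p^i}$. So (4.1) is surjective.
\end{proof}

\subsection{Proof of Theorem \ref{interp}} For a coordinate $\xi$, set $\xi'=\xi\circ\theta\i$. It is homogeneous of the same height as $\xi$. The set $\bU(\kk)^\sigma$ is the zero locus of the ideal $\fa$ generated by the elements $\xi^q-\xi'$. Call a product of coordinates \emph{reduced} if all its exponents are less than $q$.

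Let $A_n$ be the subalgebra of $\kk[\bU]$ generated by the finitely many coordinates of height at most $n$. It is stable under $\theta$. Let $\fa_n$ be the ideal of $A_n$ generated by the $\xi^q-\xi'$ for these coordinates. For a monomial order that refines height, the leading terms of these generators are the $\xi^q$, which are pairwise coprime. So the generators form a Gr\"obner basis, and the reduced products form a basis of $A_n/\fa_n$.

Up to sign, the Jacobian matrix of the generators is that of the automorphism $\theta\i$ of $A_n$. It is therefore invertible. Thus $A_n/\fa_n$ is \'etale over $\kk$, and it is the algebra of all functions on its finite set of points. Passing to the limit over $n$, we find that
$$\kk[\bU]/\fa=C^\infty(\bU(\kk)^\sigma,\kk),$$
and that the reduced products form a basis of this space.

Filter $\kk[\bU]/\fa$ by the height of the reduced products. A product that is not reduced is congruent modulo $\fa$ to a combination of reduced products of strictly smaller height. Hence the associated graded space is $\kk[\bU]/\fa_0$.

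Filter $M$ by the height of $(q-1)\rho$ minus the weight. Then $\phi:M\to\kk[\bU]/\fa$ respects the filtrations, and its associated graded map is (4.1). That map is bijective by Lemmas \ref{kernel} and \ref{tensor}. Both filtrations are increasing, exhaustive and bounded below. So $\phi$ is bijective. \qed

\section{Automorphic forms and Weyl modules}

\subsection{} Let $\bG'$ be a form of $\bG$ over $F$ that splits over an unramified extension. Then $\bG'$ is an inner form of an unramified quasi-split group, and inner forms are represented by elements of length zero; see \cite{T1} and \cite{Ko}. Hence there exists $\theta\in\Theta$ such that, for $\sigma=\theta\circ\Fr^f$, we have
$$G':=\bG'(F)=\bG(\kk((t)))^\sigma,$$
and $I'(1)=\bU(\kk)^\sigma$ is a pro-$p$ Iwahori subgroup of $G'$. For $\bG'=\bG$ we take $\theta=1$.

\begin{thm}\label{forms}
Let $M$ be as in \S\ref{M}. The action of $\hat G$ on $M$ induces an admissible smooth action of $G'$. Its restriction to $I'(1)$ is the regular representation $C^\infty(I'(1),\kk)$.
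\end{thm}

\begin{proof}
By Theorem \ref{KM}(3), $\sigma$ acts on $\hat G$, and it acts on $\kk^\times$ by $z\mapsto z^q$. The map $z\mapsto z^{q-1}$ is surjective on $\kk^\times$. Hence $\hat G^\sigma\to G'$ is surjective with kernel $\FF_q^\times$. An element $z$ of the kernel acts on $M$ by $z^{(q-1)h^\vee}=1$. So $G'$ acts on $M$.

The lift of $I'(1)$ lies in $\hat G^\sigma$, so $I'(1)$ acts through the action of $\bU$. By Theorem \ref{interp}, $\phi$ identifies $M$ with $C^\infty(I'(1),\kk)$, equivariantly for $I'(1)$. In particular, $M$ is smooth and admissible.
\end{proof}

\subsection{} We return to the split group $G$ and prove Theorem \ref{A}.

\begin{thm}\label{main}
Let $M$ be as in \S\ref{M}. The formula
$$\psi_v(y_0\gamma)=v^*(\gamma v)\qquad(v\in M,\ \gamma\in\La)$$
defines an isomorphism $v\mapsto\psi_v$ from $M$ to $\Pi_\kk$ of representations of $G$.
\end{thm}

\begin{proof}
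We first check that $\psi_v$ is well defined, that is, that $v^*$ is invariant under $B^-$. An element of a negative real root subgroup changes a weight vector by vectors of lower weight, so it fixes $v^*$. For $c\in\FF_q^\times$, the element $h_s(c)$ preserves the weight spaces and acts on the highest one by $c^{q-1}=1$. The invariance now follows from \S\ref{twin}(a).

Next we check that $\psi_v$ is harmonic. Let $\gamma\in\La$, $s\in S$ and $v'=\gamma v$. The sum of $\psi_v$ over the panel (1.1) is
$$v^*(n_sv')+\sum_{c\in\FF_q}v^*(x_s(c)v').$$
In $\kk$, the sum $\sum_{c\in\FF_q}c^j$ is $0$ for $0\le j<q-1$, and it is $-1$ for $j=q-1$. By Lemma \ref{degree}, the second term is therefore $-v^*(n_sv')$. So the sum over the panel vanishes.

The map $v\mapsto\psi_v$ is $\La$-equivariant, and $M$ is a smooth representation of $G$ by Theorem \ref{forms}. Hence $\psi_v\in\Pi_\kk$. As $\La$ is dense in $G$, the map is $G$-equivariant.

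For $u\in I(1)$, we have $\tilde\psi_v(u)=\psi_{uv}(y_0)=\phi_v(u)$. Thus the composite
$$M\longrightarrow\Pi_\kk\longrightarrow C^\infty(I(1),\kk)$$
is the restriction of $\phi$ to $\bU(\FF_q)$. It is bijective by Theorem \ref{interp}. The second arrow is bijective by Theorem \ref{regular}. Hence the first arrow is bijective.
\end{proof}

\begin{cor}\label{bc}
(1) The action of $G$ on $\Pi_\kk$ extends to a projective action of $\bG(\kk((t)))$. The space $\Pi_\kk$ is graded by affine weights, with character
$$e^{(q-1)\rho}\prod_{a>0}\bigl(1+e^{-a}+\cdots+e^{-(q-1)a}\bigr)^{m_a}.$$

(2) Let $\Pi_\kk[m]$ be the representation of $\bG(\FF_{q^m}((t)))$ obtained by replacing $q$ with $q^m$ in the definition of $\Pi_\kk$. Its restriction to $G$ is isomorphic to $\Pi_\kk^{\otimes m}$.
\end{cor}

\begin{proof}
Part (1) follows from Theorem \ref{main} and (1.3). For (2), Theorem \ref{main} gives
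$$\Pi_\kk[m]\cong\bigotimes_{i=0}^{fm-1}\nabla((p-1)\rho)^{(i)}.$$
The group $G$ acts on the right hand side through the elements of $\hat G$ fixed by $\Fr^f$. For these elements, the $i$-th factor depends only on $i$ modulo $f$. So the restriction to $G$ is the $m$-th tensor power of $\bigotimes_{i=0}^{f-1}\nabla((p-1)\rho)^{(i)}\cong\Pi_\kk$.
\end{proof}

\end{document}
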